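\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\supp}{supp}

\title{A Short Proof that Schlumprecht's Space\\ is Arbitrarily Distortable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Schlumprecht's distortion theorem, with its sharp constants, from two
short lemmas. Each lemma follows from a single maximal choice.
\end{abstract}

\section{Introduction}

Our subject is the following property of a norm.

\begin{definition}
Let $(X,\|\cdot\|)$ be an infinite dimensional Banach space and let
$\lambda>1$. An equivalent norm $|\cdot|$ is a \emph{$\lambda$-distortion} if
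the supremum of $|z_1|/|z_2|$, taken over $z_1,z_2\in Z$ with
$\|z_1\|=\|z_2\|=1$, is at least $\lambda$ for every infinite dimensional
subspace $Z$. A space that has a $\lambda$-distortion for every $\lambda>1$ is
\emph{arbitrarily distortable}.
\end{definition}

\begin{remark}
By a theorem of James \cite{J}, neither $\ell_1$ nor $c_0$ can be distorted.
The first arbitrarily distortable space is due to Schlumprecht \cite{S}, and it
was the starting point for \cite{GM1} and \cite{OS}.

The difficult step in \cite{S} is a sharp upper bound for the norm of a sum of
long $\ell_1$-averages. There the averages come from Krivine's theorem, and the
bound from two inductions with many cases. Gowers and Maurey obtain the
averages by a blocking argument. For the bound they assign a weight to every
interval, namely a fractional length in \cite{GM1} and a measure found by
linear programming in \cite{GM2}. They then apply Jensen's inequality to a
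minimal counterexample, with a separate estimate for the small intervals.
Maurey's survey \cite{M} has a variant which, as we recall it (we have not
rechecked the text), replaces the measure by a scale of auxiliary norms and
applies Jensen's inequality within an induction on the number of blocks.
\end{remark}

Here that step is replaced by a linear inequality between norms
(Lemma~\ref{linear}), valid for every finitely supported vector. Its proof
involves no block sequence, no weight on intervals and no induction. Concavity
is needed only afterwards, to draw one supporting line. No result of the papers
above is assumed.

\section{The space $X$ and its distortion}

We begin with the notation and the construction of \cite{S}.

Let $c_{00}$ be the space of finitely supported real sequences and $(e_i)$ its
unit vector basis. For $E\subset\N$, let $Ex$ be the restriction of $x$ to $E$.
We write $E_1<\dots<E_k$ for finite subsets of $\N$ each of which lies to the
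left of all later ones. Empty sets are allowed; this changes none of the
suprema below. For vectors, $x<y$ means $\supp x<\supp y$. A \emph{normalized
block basis} is a sequence $u_1<u_2<\cdots$ of vectors of norm one in $c_{00}$.

Throughout, $f:[1,\infty)\to[1,\infty)$ is any function such that
\begin{itemize}
\item[$(f_1)$] $f(1)=1$, and $f(t)<t$ for $t>1$;
\item[$(f_2)$] $f$ increases strictly to $\infty$;
\item[$(f_3)$] $f(t)/t^q\to0$ as $t\to\infty$, for every $q>0$;
\item[$(f_4)$] $t/f(t)$ is concave;
\item[$(f_5)$] $f(st)\le f(s)f(t)$ for $s,t\ge1$.
\end{itemize}

\begin{remark}
The usual example is $f(t)=\log_2(1+t)$, for which $(f_1)$--$(f_3)$ are clear.
With $L=\ln(1+t)$, the second derivative of $t/L$ has the sign of
$2t-(2+t)L\le0$, which gives $(f_4)$. Property $(f_5)$ reads
$1+st\le(1+t)^{f(s)}$. Equality holds at $t=1$, and the $t$-derivative of the
right side is at least $f(s)(1+s)/2$. This is at least $s$, since
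$f(s)\ge1+\ln\frac{1+s}2\ge\frac{2s}{1+s}$.
\end{remark}

For $x=(x_i)\in c_{00}$ put
\[
|x|_0=\max_i|x_i|,\qquad
|x|_{n+1}=\sup_{\substack{k\ge1\\E_1<\dots<E_k}}
\frac1{f(k)}\sum_{j=1}^k|E_jx|_n,\qquad
\|x\|=\sup_n|x|_n .
\]
By induction, $|Ex|_n\le|x|_n\le|x|_{n+1}\le\sum_i|x_i|$. Schlumprecht's space
$X$ is the completion of $(c_{00},\|\cdot\|)$. It satisfies $\|Ex\|\le\|x\|$,
so $(e_i)$ is a basis of $X$. For $k\in\N$ and $x\in X$ put
\[
N_k(x)=\sup_{E_1<\dots<E_k}\ \sum_{j=1}^k\|E_jx\|,\qquad
\|x\|_k=\frac{N_k(x)}{f(k)} .
\]
The $N_k$ are norms, they increase with $k$, and $N_1=\|\cdot\|$. Also
$N_k(Ex)\le N_k(x)$. For $x\in c_{00}$ the supremum defining $N_k(x)$ is
attained.

\begin{proposition}\label{basic}\leavevmode
\begin{itemize}
\item[a)] $\|x\|/f(k)\le\|x\|_k\le\|x\|$ for all $x\in X$ and $k\in\N$.
\item[b)] If $x\in c_{00}$, then $\|x\|_k\to0$ as $k\to\infty$, and either
$\|x\|=|x|_0$ or $\|x\|=\|x\|_k$ for some $k\ge2$.
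\end{itemize}
\end{proposition}

\begin{proof}
The left inequality in a) is $N_1\le N_k$. For the right one, let $n\to\infty$
in $\frac1{f(k)}\sum_j|E_jx|_n\le|x|_{n+1}$ and use the density of $c_{00}$.

In b) we have $\|x\|_k\le\sum_i|x_i|/f(k)\to0$. Hence among the numbers $|x|_0$
and $\|x\|_k$, $k\ge2$, there is a largest one, say $s$, and $s\le\|x\|$. The
recursion gives $|x|_{n+1}\le\max(|x|_n,s)$ for all $n$, so $\|x\|\le s$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3]{S}}]\label{main}
Let $\ell\in\N$ and $\varepsilon>0$. Every infinite dimensional subspace $Z$ of
$X$ contains vectors $z_1,z_2$ with $\|z_1\|=\|z_2\|=1$ such that
\[
\|z_1\|_\ell\ge1-\varepsilon
\qquad\text{and}\qquad
\|z_2\|_\ell\le\frac{1+\varepsilon}{f(\ell)} .
\]
Thus $\|\cdot\|_\ell$ is an $f(\ell)$-distortion for every $\ell\ge2$, and $X$
is arbitrarily distortable.
\end{theorem}

We deduce the theorem from two lemmas, which are proved in Section~3.

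\begin{lemma}\label{flat}
Let $m\in\N$ and $\delta>0$. The linear span of every normalized block basis
contains a vector $y$ with $\|y\|=1$ and $N_m(y)\le1+\delta$.
\end{lemma}

\begin{lemma}\label{linear}
Let $a,b\ge0$ satisfy $1/f(t)\le a+b/t$ for all $t\ge1$, and let $M\in\N$.
If $x\in c_{00}$ and $C$ are such that $|x|_0\le C$ and $\|x\|_k\le C$ for all
$k>M$, then
\[
\|x\|\le\Bigl(a+\frac1{f(M)}\Bigr)N_{M^2}(x)+bC .
\]
\end{lemma}

\begin{remark}
The statement of Lemma~\ref{flat} is in \cite[Lemma 4]{GM2}; the extremal proof
given below takes the place of James's blocking argument. The vector $z_1$ is
the one used in \cite{S}, in the form of a ``rapidly increasing sequence''
\cite{GM1,GM2}, and estimate (2) below is essentially \cite[Lemma 1]{GM2}.
What we believe to be new is Lemma~\ref{linear} and its use with a supporting
line. Refining a norming partition is an old device (see
\cite[Section 2]{AS} and the tree analyses in \cite{AT}), and the condition
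$\sum1/K_j\le1$ by which we control the refinement is Kraft's inequality from
coding theory.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
The case $\ell=1$ is trivial, so let $\ell\ge2$.

We first make the usual reduction to block bases. Let $0<\eta<1$. Since $Z$
contains unit vectors vanishing on any given finite set, there are $v_n\in Z$
and a normalized block basis $(u_n)$ with $\sum_n\|u_n-v_n\|\le\eta$. If
$u=\sum c_nu_n$ has norm one, then $|c_n|\le1$ for all $n$. So $u$ is within
$\eta$ of $\sum c_nv_n$, and within $2\eta$ of a unit vector of $Z$. As
$\|\cdot\|_\ell\le\|\cdot\|$ and $\eta,\varepsilon$ are arbitrary, we may assume
that $Z$ is the linear span of a normalized block basis $(u_n)$.

\medskip\noindent\underline{Choice of $z_1$}.
By $(f_4)$, the function $t/f(t)$ has a supporting line $at+b$ at $t=\ell$.
That is,
\begin{equation}
\frac1{f(t)}\le a+\frac bt\quad(t\ge1),\qquad a\ell+b=\frac\ell{f(\ell)} .
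\end{equation}
Letting $t\to\infty$ shows that $a\ge0$. Taking $t=1$ gives
$a+b\ge1>a+b/\ell$, so $b>0$.

Let $0<\delta<1$, choose $M\in\N$ with $1/f(M)\le\delta$, and put $m_1=M^2$.
For $i=1,\dots,\ell$ in turn, use Lemma~\ref{flat} on a tail of $(u_n)$ to
choose $y_i\in Z$, and then Proposition~\ref{basic}b) to choose $m_{i+1}>m_i$,
so that $y_1<\dots<y_\ell$ and
\[
\|y_i\|=1,\qquad N_{m_i}(y_i)\le1+\delta,\qquad
\|y_i\|_k\le\delta\ \text{ for all }k>m_{i+1}.
\]
Put $x=y_1+\dots+y_\ell$. Then $|x|_0\le1$ and $N_{M^2}(x)\le(1+\delta)\ell$.

Let $k>M$. If $k\le m_i$, then $\|y_i\|_k\le(1+\delta)/f(M)\le2\delta$. Hence
$\|y_i\|_k\le2\delta$ unless $m_i<k\le m_{i+1}$. This exception occurs for at
most one $i$, and for that $i$ we still have $\|y_i\|_k\le1$. Therefore
\begin{equation}
\|x\|_k\le1+2\ell\delta\qquad(k>M).
\end{equation}
Lemma~\ref{linear} now gives
\[
\|x\|\le(a+\delta)(1+\delta)\ell+b(1+2\ell\delta).
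\]
By (1), the right side tends to $\ell/f(\ell)$ as $\delta\to0$. On the other
hand, the sets $E_i=\supp y_i$ show that $\|x\|_\ell\ge\ell/f(\ell)$. So for
small $\delta$ the vector $z_1=x/\|x\|$ satisfies
$\|z_1\|_\ell\ge1-\varepsilon$.

\medskip\noindent\underline{Choice of $z_2$}.
Take the vector given by Lemma~\ref{flat} for $m=\ell$ and
$\delta=\varepsilon$.

\medskip
The last assertion of the theorem follows from Proposition~\ref{basic}a) and
$(f_2)$, on letting $\varepsilon\to0$.
\end{proof}

\section{Proof of Lemmas \ref{flat} and \ref{linear}}

\begin{proof}[Proof of Lemma~\ref{flat}]
Let $(u_i)$ be the block basis and write $u_I=\sum_{i\in I}u_i$. Choose
$0<q<1$ with $m^{1-q}\le1+\delta/2$. Then use $(f_3)$ to choose $n$ with
$n^{1-q}/f(n)\ge4m/\delta$. Let $I$ be a nonempty subset of $\{1,\dots,n\}$ for
which
\[
c=\frac{\|u_I\|}{(\#I)^q}
\]
is as large as possible. By Proposition~\ref{basic}a),
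$\|u_1+\dots+u_n\|\ge n/f(n)$, so $\|u_I\|\ge c\ge4m/\delta$.

In computing $N_m(u_I)$ we may take $E_1<\dots<E_m$ to be intervals. The sets
$I_j=\{i\in I:\supp u_i\subset E_j\}$ are disjoint, and each $E_j$ meets the
supports of at most two $u_i$ with $i\in I\setminus I_j$. The maximality of $c$
and H\"older's inequality give
\[
\sum_{j=1}^m\|E_ju_I\|
\le\sum_{j=1}^m\bigl(c\,(\#I_j)^q+2\bigr)
\le m^{1-q}\|u_I\|+2m
\le(1+\delta)\|u_I\| .
\]
Take $y=u_I/\|u_I\|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{linear}]
Consider the lists $(E_j,K_j)_{j=1}^r$, with $E_1<\dots<E_r$ and
$K_j\in\{1,\dots,M^2\}$, that satisfy
\[
\sum_{j=1}^r\frac1{K_j}\le1
\qquad\text{and}\qquad
\|x\|\le\sum_{j=1}^r\frac{\|E_jx\|}{f(K_j)} .
\tag{$*$}
\]
The single pair $(\supp x,1)$ is such a list, and the first inequality forces
$r\le M^2$. Fix a list with $r$ as large as possible.

\medskip\noindent\textbf{Claim.}
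\emph{For each $j$, either $K_j>M$ or $\|E_jx\|\le C$.}

\medskip
Suppose that $K_j\le M$ and $\|E_jx\|>C$. We have $|E_jx|_0\le C$, and
$\|E_jx\|_k\le C$ for $k>M$. So by Proposition~\ref{basic}b) there are
$2\le k\le M$ and subsets $F_1<\dots<F_k$ of $E_j$ with
$\|E_jx\|=\frac1{f(k)}\sum_i\|F_ix\|$. By $(f_5)$,
\[
\frac{\|E_jx\|}{f(K_j)}\le\sum_{i=1}^k\frac{\|F_ix\|}{f(kK_j)} .
\]
Replace $(E_j,K_j)$ by the $k$ pairs $(F_i,kK_j)$. Since $kK_j\le M^2$ and the
sum of the reciprocals is unchanged, we get a longer list satisfying $(*)$.
This contradiction proves the claim.

\medskip
If $K_j>M$, the term $\|E_jx\|/f(K_j)$ is at most $\|E_jx\|/f(M)$. Otherwise,
by the claim and the hypothesis on $a$ and $b$, it is at most
$a\|E_jx\|+bC/K_j$. Summing over $j$, and using $(*)$ and $r\le M^2$, we obtain
\[
\|x\|\le\Bigl(a+\frac1{f(M)}\Bigr)\sum_{j=1}^r\|E_jx\|
+bC\sum_{j=1}^r\frac1{K_j}
\le\Bigl(a+\frac1{f(M)}\Bigr)N_{M^2}(x)+bC .\qedhere
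\]
\end{proof}

\end{document}
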